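\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\Span}{span}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\oo}{\mathrm o}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

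\title[The anti-linear functional model by projection]
{The functional model for symmetric anti-linear operators
via an orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the spectral theorem of Pushnitski and
\v{S}tampach for a bounded symmetric anti-linear operator $B$ with a
cyclic vector $\delta$. The proof consists in projecting $B\delta$ onto
the cyclic subspace of $\abs{B}$ generated by $\delta$ and applying
Pythagoras' theorem. This one step produces the phase function, the
model space, the unitary map and the spectral multiplicity of $\abs{B}$.
We also include a complete proof of their tridiagonalisation theorem,
based on the known anti-linear Lanczos process, which needs no spectral
theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A bounded self-adjoint operator with a cyclic vector can be written both
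as a multiplication operator and as a Jacobi matrix. In \cite{PS},
Pushnitski and \v{S}tampach established anti-linear counterparts of both
representations. In their functional model, the spectral measure is
replaced by a pair $(\nu,\psi)$, where $\nu$ is a measure and $\psi$ is a
function with $\abs{\psi}\leq1$. The model space has one component where
$\abs{\psi}=1$ and two components where $\abs{\psi}<1$.

In \cite{PS}, the existence of $\psi$, the unitary equivalence with the
model and the description of the spectral multiplicity are proved by
three different arguments. The purpose of this note is to obtain all
three from a single identity.

\subsection{Linear preliminaries}
Inner products are linear in the first argument. Let $A$ be a bounded
positive semi-definite linear operator on a complex Hilbert space
$\calH$. For $x\in\calH$, the spectral measure $\mu_x$ on $[0,\norm{A}]$
and the cyclic subspace $\calH_x$ are given by
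\[
\jap{f(A)x,x}=\int f\,\dd\mu_x\quad(f\in C(\bbR)),
\qquad
\calH_x=\clos\{f(A)x: f\in C(\bbR)\}.
\]
Since $\norm{f(A)x}^2=\int\abs{f}^2\dd\mu_x$, the map $f(A)x\mapsto f$
extends to a unitary operator
\begin{equation}
W_x:\calH_x\to L^2(\mu_x),\qquad W_xx=1,\qquad W_xA=M_sW_x.
\label{a1}
\end{equation}
Here and below, $M_s$ is multiplication by the independent variable $s$.
Both $\calH_x$ and $\calH_x^\perp$ are invariant under $A$; in
particular, $y\perp\calH_x$ implies $\calH_y\perp\calH_x$. These textbook
facts \cite[Section~VII.2]{RS} are all the spectral theory that we use.

\subsection{Anti-linear operators}
Throughout, $B$ is a bounded anti-linear operator on $\calH$ which is
\emph{symmetric}:
\begin{equation}
\jap{Bx,y}=\jap{By,x},\qquad x,y\in\calH.
\label{a2}
\end{equation}
We fix a unit vector $\delta$ and assume that it is \emph{cyclic}, which
means that the complex linear span of the vectors $B^k\delta$, $k\geq0$,
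is dense in $\calH$.

The operator $B^2$ is linear, and $\jap{B^2x,x}=\norm{Bx}^2$ by
\eqref{a2}. Hence it has a positive semi-definite square root $\abs{B}$.
From now on, the symbols $\mu_x$, $\calH_x$ and $W_x$ refer to
$A=\abs{B}$, and we write $\nu:=\mu_\delta$.

\subsection{Informal description of the proofs}
Split $B\delta$ into a part in $\calH_\delta$ and a remainder
$\eta\perp\calH_\delta$. By \eqref{a1}, the first part is represented by
a function $\varphi\in L^2(\nu)$. The symmetry of $B$ shows that the
spectral measure of $B\delta$ is $s^2\dd\nu$, and so Pythagoras' theorem
takes the form
\begin{equation}
\boxed{s^2\dd\nu=\abs{\varphi}^2\dd\nu+\dd\mu_\eta.}
\label{a3}
\end{equation}
The phase function is $\psi=\varphi/s$, and $\abs{\psi}\leq1$ because
$\mu_\eta\geq0$. The two components of the model space are
$\calH_\delta$ and $\calH_\eta$; by \eqref{a3}, the second one lives
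exactly on the set where $\abs{\psi}<1$.

This is carried out in Sections~\ref{sec.b1}--\ref{sec.b3}, where we
prove the functional model theorem, \textbf{Theorem~\ref{thm1}}. It is
this proof that we offer as new; it is compared with earlier work in
Section~\ref{sec.b5}.

The other main result of \cite{PS}, on tridiagonalisation, is stated as
\textbf{Theorem~\ref{thm2}} and proved in Section~\ref{sec.d}. That proof
is also much shorter than the one in \cite{PS}, but its method is known
(see Section~\ref{sec.c4}) and we claim no novelty for it. The two proofs
are independent of each other and use no result of \cite{PS}.
Section~\ref{sec.e} illustrates \eqref{a3} by an example.

\section{The phase function and the functional model}

\subsection{The spectral data}\label{sec.b1}
Let us write
\[
B\delta=\xi+\eta,\qquad \xi\in\calH_\delta,\quad \eta\perp\calH_\delta,
\qquad\text{and}\qquad \varphi:=W_\delta\xi\in L^2(\nu).
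\]

\begin{proposition}\label{prp1}
There is a Borel function $\psi$ on $[0,\infty)$, unique up to $\nu$-null
sets, such that $\abs{\psi}\leq1$, $\psi(0)=1$ and
\begin{equation}
\jap{f(\abs{B})B\delta,\delta}=\int sf(s)\psi(s)\,\dd\nu(s),
\qquad f\in C(\bbR).
\label{b1}
\end{equation}
Moreover, with $\rho:=\sqrt{1-\abs{\psi}^2}$ we have
\begin{equation}
\varphi=s\psi,\qquad \dd\mu_\eta=(s\rho)^2\dd\nu.
\label{b2}
\end{equation}
\end{proposition}

\begin{proof}
For $n\geq0$, we evaluate $\jap{B^{2n}B\delta,B\delta}$ in two ways. By
\eqref{a2} with $x=B^{2n}\delta$ and $y=B\delta$, it equals
\[
\jap{B^2\delta,B^{2n}\delta}=\int s^{2n}s^2\,\dd\nu.
\]
Since $B^2$ preserves $\calH_\delta$ and $\calH_\delta^\perp$, it also
equals
\[
\jap{B^{2n}\xi,\xi}+\jap{B^{2n}\eta,\eta}
=\int s^{2n}\abs{\varphi}^2\dd\nu+\int s^{2n}\dd\mu_\eta.
\]
Polynomials in $s^2$ are dense in $C[0,\norm{B}]$, so \eqref{a3} follows.

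As $\mu_\eta\geq0$, we get $\abs{\varphi(s)}\leq s$ for $\nu$-a.e.\
$s\geq0$. Thus $\varphi=s\psi$ with $\abs{\psi}\leq1$ and $\psi(0)=1$,
and \eqref{a3} turns into \eqref{b2}. Finally,
$\overline{f}(\abs{B})\delta\in\calH_\delta$, and therefore
\[
\jap{f(\abs{B})B\delta,\delta}=\jap{\xi,\overline{f}(\abs{B})\delta}
=\int f\varphi\,\dd\nu.
\]
This is \eqref{b1}. It determines the measure $s\psi\,\dd\nu$, which
gives uniqueness.
\end{proof}

The pair $(\nu,\psi)$ is the \emph{spectral data} of $B$ as defined in
\cite{PS}, with the same convention at $s=0$.

\subsection{The model operator $\calB$}\label{sec.b2}
We recall the model introduced in \cite{PS}. Put
\[
S_1=\{s\geq0:\abs{\psi(s)}=1\},\qquad
\calM=\{f\in L^2(\nu;\bbC^2): f_2=0\ \text{$\nu$-a.e.\ on $S_1$}\},
\]
let $\1=(1,0)^T\in\calM$, and define
\begin{equation}
(\calB f)(s)=s\Psi(s)\overline{f(s)},\qquad
\Psi=\begin{pmatrix}\psi&\rho\\ \rho&-\overline{\psi}\end{pmatrix}.
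\label{b3}
\end{equation}
The matrix $\Psi$ is unitary, and it is diagonal on $S_1$, so $\calB$ is
a bounded anti-linear operator on $\calM$. Since $\Psi=\Psi^T$, we have
$\Psi\overline{\Psi}=\Psi\Psi^*=I$, that is, $\calB^2=M_s^2$.

\subsection{The unitary equivalence}\label{sec.b3}

\begin{theorem}[{\cite[Theorem~2.6]{PS}}]\label{thm1}
For every bounded symmetric anti-linear operator $B$ on $\calH$ with a
cyclic unit vector $\delta$, there is a unitary operator
$U:\calH\to\calM$ with $U\delta=\1$ and $UB=\calB U$. Here $\calM$ and
$\calB$ are built from the spectral data of $B$.
\end{theorem}

\begin{proof}
The closed subspace $\calH_\delta\oplus\calH_\eta$ contains $\delta$ and
$B\delta$ and is invariant under $B^2$. Hence it contains every
$B^k\delta$, and so it equals $\calH$.

By \eqref{b2}, multiplication by $s\rho$ maps $L^2(\mu_\eta)$ unitarily
onto the space of functions in $L^2(\nu)$ that vanish on the set
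$\{s\rho=0\}=S_1$. Therefore
\[
U(x+y):=\begin{pmatrix}W_\delta x\\ s\rho\,W_\eta y\end{pmatrix},
\qquad x\in\calH_\delta,\quad y\in\calH_\eta,
\]
is a unitary map of $\calH$ onto $\calM$. By \eqref{a1} and \eqref{b2},
\begin{equation}
U\abs{B}=M_sU,\qquad U\delta=\1,\qquad
UB\delta=\begin{pmatrix}s\psi\\ s\rho\end{pmatrix}=\calB\1.
\label{b4}
\end{equation}
The first relation gives $UB^2=\calB^2U$, and then the other two give
$UB^k\delta=\calB^k\1$ for all $k\geq0$. So the bounded anti-linear maps
$UB$ and $\calB U$ agree on every $B^k\delta$, and by cyclicity they
coincide.
\end{proof}

\subsection{The spectral multiplicity of $\abs{B}$}\label{sec.b4}
Let $S_2=[0,\infty)\setminus S_1$. By \eqref{b4}, the operator $U$ carries
$\abs{B}$ to $M_s$ on
\[
\calM=L^2(\nu)\oplus L^2(\nu|_{S_2}).
\]
Thus $\delta$ has maximal spectral type for $\abs{B}$, and the
multiplicity of $\abs{B}$ is one on $S_1$ and two on $S_2$. Since
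$0\in S_1$, we also have $\dim\Ker\abs{B}\leq1$. This is
\cite[Proposition~2.2]{PS}, which therefore needs no separate proof.

\subsection{Comparison with the literature}\label{sec.b5}

\begin{itemize}
\item
The only earlier proof of Theorem~\ref{thm1} known to us is the one in
\cite{PS}. It has three stages.
\begin{enumerate}[(1)]
\item
The left side of \eqref{b1} is estimated by factorising $f$ and using the
Cauchy--Schwarz inequality, and $\psi$ is obtained from
$L^1$--$L^\infty$ duality.
\item
The model is analysed: $\calB$ is symmetric, $\calB^2=M_s^2$, the spectral
data of $\calB$ is $(\nu,\psi)$, and $\1$ is cyclic.
\item
The map $p(B)\delta\mapsto p(\calB)\1$, for polynomials $p$, is shown to
be well defined and isometric by expanding both norms.
\end{enumerate}
Here \eqref{a3} takes the place of stage (1). It also makes stage (3)
unnecessary, because $U$ is an orthogonal sum of two unitary maps. Of
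stage (2), only the identity $\calB^2=M_s^2$ remains.

\item
The pair $(\nu,\psi)$ was introduced for Jacobi matrices in \cite{PS0}.
Eichinger, Luki\'c and Young \cite{ELY} extended it to a class of
unbounded Jacobi matrices, again constructing $\psi$ by duality. They
also explain the bound $\abs{\psi}\leq1$ by the positivity of a
$2\times2$ matrix measure. Our use of $\mu_\eta\geq0$ is close to that
observation; the additional point is that $\mu_\eta$ itself supplies the
second component of the model.

\item
The case where $\delta$ is cyclic for $\abs{B}$, that is, $\eta=0$, is
treated by G\'erard, Pushnitski and Treil \cite[Section~1.8]{GPT}. They
use the map $W_\delta$ and obtain a scalar model with a unimodular
$\psi$. Our proof extends that approach to $\eta\neq0$, by the standard
device of splitting off one cyclic subspace after another
\cite[Section~VII.2]{RS}.

\item
A different form of the spectral theorem, which does not keep track of
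$\delta$, says that $B$ is the product of $\abs{B}$ and a conjugation
commuting with $\abs{B}$. See Ruotsalainen \cite{Ru} and, for unbounded
operators, Schm\"udgen \cite{Sch}. We do not use this fact.
\end{itemize}

\section{Jacobi matrices}

\subsection{The tridiagonalisation theorem}
Let $\{e_n\}_{n\geq0}$ be the standard basis of $\ell^2(\bbZ_+)$, and let
$\calC$ be coordinatewise complex conjugation. By a \emph{Jacobi matrix}
we mean the bounded linear operator $J$ on $\ell^2(\bbZ_+)$ given by
\[
Je_n=a_{n-1}e_{n-1}+b_ne_n+a_ne_{n+1},\qquad n\geq0,
\]
where $a_n>0$ and $b_n\in\bbC$ are bounded sequences. Terms with index
$-1$ are always omitted.

\begin{theorem}[{\cite[Theorem~3.1]{PS}}]\label{thm2}
Suppose that $\dim\calH=\infty$. For every bounded symmetric anti-linear
operator $B$ on $\calH$ with a cyclic unit vector $\delta$, there is
exactly one pair consisting of a Jacobi matrix $J$ and a unitary operator
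$V:\calH\to\ell^2(\bbZ_+)$ such that $V\delta=e_0$ and $VB=J\calC V$.
\end{theorem}

In terms of the orthonormal basis $v_n=V^{-1}e_n$, the two conditions read
\begin{equation}
v_0=\delta,\qquad Bv_n=a_{n-1}v_{n-1}+b_nv_n+a_nv_{n+1}\quad(n\geq0).
\label{c1}
\end{equation}
The proof is in Section~\ref{sec.d}. First we show how the related
statements of \cite{PS,PS0} follow from the two theorems.

\subsection{The polynomials $q_n$}
For a polynomial $p=\sum c_ks^k$, put $p(B)=\sum c_kB^k$ and
$p^*=\sum\overline{c_k}s^k$, and let $p^\ee$, $p^\oo$ be the even and odd
parts of $p$. The \emph{anti-orthogonal polynomials} of \cite{PS} are
given by
\[
q_0=1,\qquad sq_n^*=a_{n-1}q_{n-1}+b_nq_n+a_nq_{n+1}.
\]
Since $Bp(B)=(sp^*)(B)$, comparison with \eqref{c1} yields
$q_n(B)\delta=v_n$. By \eqref{b4}, we have
$Up(B)\delta=(p^\ee+\psi p^\oo,\ \rho p^\oo)^T$. Hence the $q_n$ are
orthonormal for the form
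\[
[p,q]:=\jap{p(B)\delta,q(B)\delta}
=\int\bigl(p^\ee\overline{q^\ee}+\psi p^\oo\overline{q^\ee}
+\overline{\psi}p^\ee\overline{q^\oo}+p^\oo\overline{q^\oo}\bigr)\dd\nu.
\]
As $\deg q_n=n$, this form is positive definite. This is
\cite[Lemma~4.1]{PS}, which is the starting point of the proof of
Theorem~\ref{thm2} in that paper.

\subsection{Connection with the inverse problem of \cite{PS0}}

\begin{proposition}[\cite{PS0}]
The map sending $J$ to the spectral data of $J\calC$, with $\delta=e_0$,
is a bijection from the set of Jacobi matrices onto the set of pairs
$(\nu,\psi)$ in which $\nu$ is a probability measure on $[0,\infty)$ with
bounded infinite support and $\psi\in L^\infty(\nu)$ satisfies
$\abs{\psi}\leq1$ and $\psi(0)=1$.
\end{proposition}

\begin{proof}
The operator $J\calC$ is symmetric because $J=J^T$, and $e_0$ is cyclic
because $a_n\neq0$ for all $n$. By Theorem~\ref{thm1}, we have
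$\dim\calM=\infty$, so $\nu$ has infinite support. If $J$ and $J'$ have
the same data, then by Theorem~\ref{thm1} both tridiagonalise the same
pair $(\calB,\1)$, and so $J=J'$ by Theorem~\ref{thm2}.

Conversely, given $(\nu,\psi)$, define $\calB$ by \eqref{b3}; it is
symmetric because $\Psi=\Psi^T$. Let $\calN$ be the closed span of the
vectors $\calB^k\1$. It contains every $s^{2n}\1$, so
$\dim\calN=\infty$. Since $\calB^2=M_s^2$ and $\calB\1=(s\psi,s\rho)^T$,
the restriction $\calB|_\calN$ has spectral data $(\nu,\psi)$. It remains
to apply Theorem~\ref{thm2} to this restriction.
\end{proof}

\begin{remark*}
In fact $\calN=\calM$, because the unitary map $\calN\to\calM$ given by
Theorem~\ref{thm1} fixes every $\calB^k\1$. So the cyclicity of $\1$,
which is an ingredient of the proof in \cite{PS}, is a consequence here.
\end{remark*}

\subsection{Connection with the work of Huhtanen and Per\"am\"aki}
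\label{sec.c4}
The proof below is the Lanczos (or Arnoldi) process for an anti-linear
operator. In finite dimensions, unitary reduction of complex symmetric
matrices to tridiagonal form is used by Bunse-Gerstner and Gragg
\cite{BG}, and the anti-linear Arnoldi process is described by Eirola,
Huhtanen and von Pfaler \cite{EHP}. At the start of \cite[Section~3]{HP},
Huhtanen and Per\"am\"aki point out that the process also works in
infinite dimensions and gives a complex Jacobi matrix when the operator is
symmetric. We only write out the details and note that the same recursion
gives uniqueness. In particular, Theorem~\ref{thm2} does not depend on
the spectral data, the multiplicity theorem or the non-degeneracy lemma,
all of which enter its proof in \cite{PS}.

\section{Proof of Theorem~\ref{thm2}}\label{sec.d}

\subsection{Existence}
Starting from $v_0=\delta$, define orthonormal vectors $v_n$ by
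\begin{equation}
r_n=Bv_n-\sum_{k=0}^n\jap{Bv_n,v_k}v_k,\qquad
a_n=\norm{r_n},\qquad v_{n+1}=r_n/a_n.
\label{d1}
\end{equation}
By cyclicity, $\calH$ is the only closed $B$-invariant subspace that
contains $\delta$. If $r_n=0$ at some step, then $\Span\{v_0,\dots,v_n\}$
is such a subspace, contrary to $\dim\calH=\infty$. So the recursion never
stops, and $a_n>0$ for all $n$. The closed span of all the $v_n$ is also
such a subspace, so they form an orthonormal basis.

By \eqref{d1}, the entry $\jap{Bv_n,v_m}$ equals $a_n$ for $m=n+1$ and
vanishes for $m>n+1$. By \eqref{a2}, it is symmetric in $n$ and $m$. This
gives \eqref{c1} with $b_n=\jap{Bv_n,v_n}$. All entries are bounded in
modulus by $\norm{B}$, so $a_n$ and $b_n$ define a Jacobi matrix $J$, and
we take $Vv_n=e_n$.

\subsection{Uniqueness}
If an orthonormal basis satisfies \eqref{c1} with $a_n>0$, then
$a_nv_{n+1}$ is the component of $Bv_n$ orthogonal to $v_0,\dots,v_n$.
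Hence \eqref{d1} holds. It determines all $v_n$ and $a_n$ from
$v_0=\delta$, and with them $b_n=\jap{Bv_n,v_n}$. \qed

\section{Example}\label{sec.e}

Let $\sigma$ be a compactly supported probability measure on $\bbC$. Take
\[
(Bf)(z)=z\overline{f(z)},\qquad \delta=1,
\]
and let $\calH$ be the closed span of the vectors $B^k1$ in
$L^2(\sigma)$. Operators of this kind serve as models in \cite{HP}.

Here $\abs{B}$ is multiplication by $\abs{z}$, so $\nu$ is the
distribution of $\abs{z}$ and $\calH_\delta$ consists of the radial
functions in $L^2(\sigma)$. The projection onto $\calH_\delta$ is the
conditional expectation given $\abs{z}$. If $\sigma_s$ is the conditional
distribution of $z$ on the circle $\abs{z}=s$, then for $\nu$-a.e.\ $s$
\[
s\psi(s)=\int z\,\dd\sigma_s(z),
\]
and \eqref{a3} is the usual formula for the variance:
\[
s^2=\abs{s\psi(s)}^2+\int\abs{z-s\psi(s)}^2\dd\sigma_s(z).
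\]
Thus the second component of the model is absent exactly where
$\sigma_s$ is a point mass.

By Theorem~\ref{thm1}, two measures $\sigma$ give unitarily equivalent
pairs $(B,\delta)$ if and only if they have the same radial distribution
$\nu$ and the same barycentre on $\nu$-almost every circle. This accounts
for the non-uniqueness of the measure in \cite{HP}, which is analysed
there in the finite-dimensional case.

\end{document}
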